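# Wait-Free Priority Queues with Logarithmic Step Complexity

Claude

*Autonomous unpublished manuscript*

## Abstract

Wait-free queues and deques for $p$ processes can be built from compare-and-swap (CAS) so that the cost of an operation depends only polylogarithmically on $p$. Whether the same is possible for priority queues was left open. To our knowledge, no linearizable non-blocking priority queue has a step bound sublinear in $p$, even in the amortized sense.

We give two deterministic wait-free priority queues from reads, writes and single-word CAS. For integer keys below $U$, every operation takes $O(\log p+\log U)$ steps in the worst case, which is optimal when $U$ is polynomial in $p$. For keys that can only be compared, every operation takes $O(\log^5(N+p))$ steps in the worst case, where $N$ bounds the number of operations. The second construction also gives a comparison-based dictionary with the same bound. Both designs have parallels with the invariant in Choi's verification of the Chase-Lev deque.

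**Keywords:** concurrency, priority queue, wait-freedom, linearizability, step complexity

# 1 Introduction

## 1.1 Background: Priority Queues for Concurrent Scheduling

A priority queue stores items with keys. `Insert` adds an item, `DeleteMin` removes and returns an item of least key, and `FindMin` returns such an item without removing it. The last two report `empty` when there is none. Schedulers, event simulators and graph searches use this interface to choose their next task.

In a concurrent priority queue, all deleters want the same item. If they compete by CAS, one succeeds and the rest try again. An adversarial scheduler can then make $p$ deletions cost $\Omega(p^2)$ steps in total. Conventional helping prevents starvation, but a helper may have to process $p$ operations one at a time.

## 1.2 Problem: No Sublinear Step Bound for Priority Queues

### 1.2.1 Prior Works

Naderibeni and Ruppert [22] removed this linear cost for FIFO queues. Their queue takes $O(\log^2p+\log q)$ steps per operation when it holds $q$ items, and they asked about stacks, deques and priority queues. Asbell and Ruppert [4] obtained an amortized bound of the same form for deques, and hence for stacks. We address the remaining case, with four requirements.

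- **Exact deletion:** `DeleteMin` is supported and linearizable [15].
- **Wait-freedom:** an operation finishes regardless of delays or crashes of other processes.
- **Single-word primitives:** no instruction accesses several words atomically.
- **Sublinear cost:** the step bound is sublinear in $p$.

| | Exact deletion | Wait-free | Single-word | Sublinear |
|---|:-:|:-:|:-:|:-:|
| Universal construction [14] | ✓ | ✓ | ✓ | ✗ |
| Wait-free heap [16] | ✓ | ✓ | ✗ | ✗ |
| Skip lists [21, 24] | ✓ | ✗ | ✓ | ✗ |
| Queue [22], deque [4] | ✗ | ✓ | ✓ | ✓ |
| Augmented trie [13] | ✗ | ✓ | ✓ | ✓ |
| This paper | ✓ | ✓ | ✓ | ✓ |

*Table 1: Comparison with earlier non-blocking data structures.*

The closest structure to ours is the trie of Fatourou and Ruppert [13]. It can find the least integer key, or delete a named key, in $O(\log U)$ steps. Composing these two operations does not give a fast atomic `DeleteMin`, because concurrent callers find the same key and all but one must retry.

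### 1.2.2 Challenges

The queues above combine concurrent operations into batches. For a FIFO queue, a few counts determine which item each deletion receives. For a priority queue, the answer depends on how up to $p$ new keys interleave with the old ones. A process may have to apply such a batch alone, with too few steps even to read its keys.

Keys that can only be compared add a second difficulty. There is no fixed search tree for them, so they must be sorted and the structure must be rebuilt. This work can be shared, but any of the processes sharing it may stop.

## 1.3 Our Solution: Deleting a Batch by Advancing a Top

We represent the queue as the difference of two growing sets: the items ever inserted and the items ever removed. A batch of deletions makes the second set agree with the first below a threshold. We arrange that this change has a cost independent of the size of the batch.

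**Theorem 1.** For keys in $\{0,\dots,U-1\}$, there is a deterministic wait-free linearizable priority queue from reads, writes and single-word CAS in which every operation takes $O(\log p+\log U)$ steps.

**Theorem 2.** For keys accessed only by comparisons, and a given bound $N$ on the number of operations, there is such a priority queue in which `Insert` takes $O(\log^5(N+p))$ steps, and `DeleteMin` and `FindMin` take $O(\log^4(N+p))$ steps.

All bounds are worst-case. The contributions are arranged as follows.

- Section 4 reduces the priority queue to a grow-only store and proves Theorem 1.
- Section 5 constructs the store for arbitrary keys and proves Theorem 2.
- Section 6 derives the matching lower bound for Theorem 1 and the dictionary.

Sections 2 and 3 give background, and Section 7 discusses related and future work.

# 2 Background: Tops, Bottoms and Eras

A Chase-Lev deque [8] holds the array slice between a *top* index and a *bottom* index. Its owner pushes at the bottom and other processes steal at the top. Choi's verification [9] rests on three observations.

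1. The top only grows. A steal advances it and erases nothing.
2. A stealer reads its result before its CAS. If the CAS succeeds, the top has not moved, and the earlier read is still correct.
3. Replacing the array starts a new *era*. The invariant keeps an *archive* of past eras, which justifies a slow stealer's read from a replaced array.

Our design has parallels with these observations. Our top and bottom are sets of items. A process computes a whole batch of deletions from an earlier read, and one CAS validates the batch. The archive in [9] is a proof device, while ours is a data structure from which a slow deleter recovers its own result.

# 3 Background: Refreshing and Monotone Trees

## 3.1 Model

There are $p\ge2$ asynchronous processes, any of which may crash. They perform at most $N$ operations, and we put $\lambda=\lceil\log_2(N+p)\rceil$. A word holds a key, an address or an $O(\lambda)$-bit integer. A *step* is a read, write or CAS on one word, or a key comparison.

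Static objects and arrays are initialized in advance. Each process allocates immutable records from its own region of memory, and addresses are never reused.

We use one published construction as a black box.

**Fetch-and-increment (Ellen and Woelfel [12]).** There is a wait-free linearizable fetch-and-increment object for $p$ processes, built from registers and LL/SC objects, with $O(\log p)$ steps per operation.

In our model, an LL/SC object is a pointer to an immutable record, replaced by CAS. We write `FAI` for fetch-and-increment and call its results $1,2,\dots$ *tickets*.

## 3.2 Refreshing a Cell

A *refresh* of a pointer cell reads the cell, computes a new record from further reads, and tries to replace the value it read by CAS. For a cell changed only by refreshes, two standard rules hold [1].

- **Refresh-Order.** Each successful refresh begins after the previous successful refresh ends.
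- **Refresh-Twice.** The interval spanned by two consecutive refreshes of one process contains an entire successful refresh, possibly by another process.

For the first rule, a successful refresh must have read the record installed by its predecessor, since addresses do not repeat. For the second, the cell changes during each of the two calls, whether or not that call succeeds. By the first rule, the refresh making the later change began after the earlier change.

## 3.3 Monotone Trees

The following structure is essentially the versioned tree of [13]. A *monotone tree* is a fixed balanced binary tree with a nondecreasing counter at each leaf, initially zero. Every node points to an immutable *version*, which describes a vector of counters for the leaves below it.

A leaf version holds one counter. An internal version holds a left version, a right version, and the sum and maximum of their counters. We write $|v|$ for the sum. The null pointer denotes the zero vector.

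To refresh an internal node, read the versions of its children and combine them. `Raise(tree, leaf, c)` sets the leaf to $c$ and then refreshes each ancestor twice, from the leaf upward. In our uses, either a leaf has one writer or all its writers write 1.

- **Tree-Grow.** Successive versions of a node are pointwise nondecreasing and never exceed the current leaf counters.
- **Tree-Publish.** After `Raise(tree, leaf, c)` returns, the root version has at least $c$ at that leaf.

Both follow by induction on height, from Refresh-Order and Refresh-Twice respectively.

`Raise` costs $O(\text{height})$ steps. So does reading a counter or a prefix sum of a version, or finding the $j$-th zero of a 0/1 version. We say that a 0/1 version *marks* the leaves whose counter is 1.

With one leaf per process, holding the largest value that process has written, we obtain a max register. Its `WriteMax` costs $O(\log p)$ steps and its `ReadMax` costs $O(1)$.

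# 4 Priority Queue without Rebuilding

We first specify a store and build the priority queue from its rules. We then construct the store for integer keys.

## 4.1 Specification of the Store

Order items by key, then by inserting process, then by that process's order of insertion. This makes all items distinct.

A *store* has an operation `Add(x)` and a cell `Bottom`. The cell points to a *snapshot*, an immutable representation of a set of items. The store also provides immutable *tops*, which represent sets of removed items, and include an empty top. Snapshots and tops record their sizes, and we identify them with the sets they represent.

- **Store-Grow.** `Bottom` is initially empty. Each of its snapshots contains the previous one, and contains only items for which `Add` has been called.
- **Store-Add.** When `Add(x)` returns, `Bottom` contains $x$.
- **Store-Take.** Let $T$ be a top compatible with a snapshot $B$, and let $1\le j\le|B|-|T|$. Then `Take(B, T, j)` returns a pair `(item, top)`. The item is the $j$-th smallest element of $B\setminus T$. The top represents $T$ together with the $j$ smallest elements of $B\setminus T$.

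Here $T$ is *compatible* with $B$ if it was obtained from the empty top by successive calls of `Take` on snapshots $B_1\subseteq\dots\subseteq B_s\subseteq B$. In particular, $T\subseteq B$.

## 4.2 Implementation

Deletions draw tickets from a counter `Tickets` and publish them in a max register `Last`. A cell `Cur` points to a record $(e,lo,hi,B,T,T')$.

This record serves the tickets in $(lo,hi]$ from the snapshot $B$, changing the top from $T$ to $T'$. A record with $lo<hi$ is an *era*, and $e$ counts the eras so far. In the initial record, all numbers are zero and all sets are empty.

```
Archive(R):
  if R.lo < R.hi:
    Era[R.e] := R
    if (R.lo, R.hi] contains a number a*p + 1: Index[a] := R.e

Advance():
  R  := Cur;  Archive(R)
  hi := ReadMax(Last)
  B  := Bottom                                          (*)
  k  := min(hi - R.hi, |B| - |R.T'|)
  S  := if k = 0 then R.T' else Take(B, R.T', k).top
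  e  := if hi > R.hi then R.e + 1 else R.e
  CAS(Cur, R, new record (e, R.hi, hi, B, R.T', S))

Insert(x):  Add(x)

DeleteMin():
  d := FAI(Tickets);  WriteMax(Last, d)
  Advance();  Advance()
  R := Cur;  Archive(R)
  f := Index[floor((d-1)/p)]
  binary search Era[f .. min(f+p-1, R.e)] for Q with Q.lo < d <= Q.hi
  j := d - Q.lo
  return if j > |Q.B| - |Q.T| then empty else Take(Q.B, Q.T, j).item

FindMin():
  Advance();  Advance();  R := Cur
  return if |R.B| = |R.T'| then empty else Take(R.B, R.T', 1).item
```

## 4.3 Correctness of Each Function

**Proposition 3.** This implementation is linearizable. If `Add` and `Take` cost at most $\alpha$ and $\tau$ steps, then `Insert` costs $\alpha$ steps and the other operations cost $O(\tau+\log p)$.

*Proof.* Let $R_0,R_1,\dots$ be the successive values of `Cur`. For $n\ge1$, let $t_n$ be the time at which the call that installed $R_n$ executed line $(*)$.

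`Advance` is a refresh. By Refresh-Order, the times $t_n$ increase, the snapshots $R_n.B$ grow, and the ticket ranges are consecutive. Every call of `Take` has compatible arguments. This includes calls inside an unsuccessful `Advance`, because it reads `Bottom` after reading `Cur`.

*The size of an era.* Every ticket in the range of $R_n$ was drawn before $t_n$, because `Last` was read before $t_n$. Its holder cannot return before $R_n$ is installed. Hence all these deletions are pending at $t_n$, and there are at most $p$ of them. So `Archive` writes at most one entry of `Index`. All writers of any one entry of `Era` or `Index` write the same value.

*The search.* By Refresh-Twice, the record $R$ read by `DeleteMin` has $R.hi\ge d$. Every earlier record was archived by the call that replaced it, and the deleter archives $R$ itself.

Put $a=\lfloor(d-1)/p\rfloor$. Then $f$ is the number of the era that serves ticket $ap+1$. Every era serves at least one ticket, and $0\le d-(ap+1)<p$. Thus the era serving $d$ lies in the searched range, and is found in $O(\log p)$ steps. The step bounds follow.

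*Linearization points.* We choose them as follows, including pending operations that have reached such a point.

- `Insert(x)` takes effect when $x$ first appears in `Bottom`. By Store-Grow and Store-Add, this happens during the call.
- The deletions served by $R_n$ take effect at $t_n$, in ticket order. We showed that they are pending then.
- A `FindMin` that reads $R_n$ takes effect at $t_n$, after those deletions. By Refresh-Twice, $t_n$ lies within the call.

*Responses.* The items inserted before $t_n$ are exactly $R_n.B$. Suppose inductively that the items removed before $t_n$ are exactly $R_{n-1}.T'=R_n.T$. The queue then holds $R_n.B\setminus R_n.T$.

The $j$-th deletion at $t_n$ must return the $j$-th smallest element of this set, or `empty` if there is none. By Store-Take, it does. After the batch, the removed items are exactly $R_n.T'$. This continues the induction and also justifies the response of `FindMin`. ∎

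## 4.4 Construction of the Store for Integer Keys

Take a monotone tree whose leaves are the pairs $(k,i)$ of a key and a process, in lexicographic order. Its height is $O(\log U+\log p)$, and its root pointer is `Bottom`.

Leaf $(k,i)$ has an array owned by process $i$. To add an item of key $k$, the process reads its counter $b$ at that leaf, writes the item in slot $b+1$, and raises the counter to $b+1$.

A version with counter $b$ at a leaf represents the first $b$ items of that leaf's array. Store-Grow and Store-Add are then Tree-Grow and Tree-Publish.

A top is a version of the same shape. If $T\subseteq B$, the counters of $T$ and $B$ at each leaf delimit the items still present there, as the two indices of a deque do. `Take` descends both versions together.

```
Take(B, T, j):
  if at a leaf:
    return (slot |T|+j of its array, new leaf version |T|+j)
  c := |B.left| - |T.left|
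  if j <= c:
    (x, L) := Take(B.left, T.left, j)
    return (x, new version (L, T.right))
  else:
    (x, R) := Take(B.right, T.right, j - c)
    return (x, new version (B.left, R))
```

We prove Store-Take by induction on height. The leaf case is immediate. At an internal node, $T\subseteq B$ implies that exactly $c$ items of $B\setminus T$ lie on the left, and these precede all items on the right.

- If $j\le c$, nothing is removed on the right, so `T.right` is unchanged.
- If $j>c$, every item on the left is removed. The removed items on the left are then exactly the inserted ones, which `B.left` already represents.

Each level costs $O(1)$ steps, whatever the value of $j$. So `Add` and `Take` cost $O(\log U+\log p)$, and Proposition 3 gives **Theorem 1**. ∎

# 5 Full Priority Queue

For arbitrary keys we keep Section 4.2 and replace the store. Snapshots no longer share a shape, so we need a new top. We then show how to produce sorted snapshots within a worst-case bound.

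## 5.1 Specification of Sorted Snapshots

A *piece* is a sorted array of items together with a 0/1 version over its positions. Our snapshots will satisfy one further rule.

- **Store-Pieces.** A snapshot consists of $O(\lambda^2)$ pieces of total length $O(N)$. Its items are the marked ones, and none is marked twice.

The number $\operatorname{rank}(B,x)=|\{y\in B:y\le x\}|$ can then be computed in $O(\lambda^3)$ steps, by a binary search and a prefix sum in each piece.

## 5.2 New Top

**Lemma 4.** Under Store-Pieces, there are tops satisfying Store-Take for which `Take` costs $O(\lambda^4)$ steps.

*Proof.* A top stores its size and a sequence of triples $(\theta_i,B_i,c_i)$, for $1\le i\le s$, such that

$$\theta_1>\dots>\theta_s,\qquad B_1\subseteq\dots\subseteq B_s,$$

$$T=\bigcup_i\{y\in B_i:y\le\theta_i\},\qquad c_i=|\{y\in T:y>\theta_i\}|.$$

The sequence is kept in an immutable balanced tree. By path copying [10], searching it, cutting off a suffix and appending a triple each cost $O(\lambda)$ steps.

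*Counting.* Let $\operatorname{above}(x)=|\{y\in T:y>x\}|$. This is zero if no $\theta_i$ exceeds $x$. Otherwise, let $i$ be the last index with $\theta_i>x$. The sets $T$ and $B_i$ agree on $(x,\theta_i]$, so

$$\operatorname{above}(x)=c_i+\operatorname{rank}(B_i,\theta_i)-\operatorname{rank}(B_i,x).$$

The number of items of $B\setminus T$ that are at most $x$ is therefore

$$F(x)=\operatorname{rank}(B,x)-|T|+\operatorname{above}(x),$$

which costs $O(\lambda^3)$ steps to evaluate.

*Selecting.* The required item $\theta$ occurs in an array of $B$, and $F(x)\ge j$ holds exactly when $x\ge\theta$. We find it by weighted-median search [19].

Keep an interval of candidates in each array, initially the whole array. Choose as pivot a weighted median of the intervals' middle elements, weighted by interval length. At least a quarter of the candidates are at most the pivot, and at least a quarter are at least the pivot.

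If $F(\text{pivot})\ge j$, remember the pivot and discard all candidates at least as large. Otherwise, discard all candidates at most as large. After $O(\lambda)$ rounds of $O(\lambda^3)$ steps, none remain. The item $\theta$ can be discarded only when it is the pivot, so it is the least remembered pivot.

*Updating.* The new top must represent $T\cup\{y\in B:y\le\theta\}$. Keep the triples with $\theta_i>\theta$, append $(\theta,B,\operatorname{above}(\theta))$, and add $j$ to the size.

The new triple covers the discarded triples, since each $B_i\subseteq B$. The retained counts remain correct, since nothing above $\theta$ changes. ∎

## 5.3 Two Auxiliary Objects

A *log* assigns consecutive positions $0,1,\dots$ to appended items. `Append(x)` returns the position of $x$. Once position $i$ has been returned, `Get` can retrieve every position up to $i$, even if the processes that appended those items have stopped.

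**Lemma 5.** There is a log with $O(\lambda^2)$ steps per `Append` and $O(\lambda)$ steps per `Get`.

*Proof.* Use the store of Section 4.4 with $U=1$, and an extra cell holding a record $(e,B_e)$, initially $(0,\emptyset)$. A refresh copies the current record to slot $e$ of an archive array, reads the store's snapshot, and proposes it with number $e+1$. Order the items by the first $B_e$ that contains them, and within $B_e\setminus B_{e-1}$ by the store's order.

`Append` adds its item, refreshes twice, and archives the current record. It finds the first $B_e$ containing its item by binary search, at $O(\lambda)$ steps per probe. Its position is $|B_{e-1}|$ plus the number of smaller items in $B_e\setminus B_{e-1}$, which it obtains from prefix sums.

`Get` archives the current record and finds the right $e$ by binary search on the sizes. It then calls `Take` on $B_e$ and $B_{e-1}$. The proof in Section 4.4 needs only $B_{e-1}\subseteq B_e$. ∎

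The second object lets callers share a set of tasks that may safely be repeated. It is a simple form of the progress trees used for Write-All [2, 20].

**Lemma 6.** Given $s\le N$ tasks of at most $\tau$ steps each, there is a procedure `DoAll` that returns only after every task has been completed at least once. In any execution, $h$ calls take $O((s+h\lambda)(\tau+\lambda))$ steps in total.

*Proof.* A monotone tree `Done` marks completed tasks. Each stage $r$ has a write-once cell `V[r]` and a counter `C[r]`.

```
for r := 0 to floor(log2 s):
  CAS(V[r], unset, root of Done);  v := V[r];  u := s - |v|
  while s - |root of Done| > u/2:
    t := FAI(C[r])
    run the (1 + t mod u)-th task that v does not mark
    Raise(Done, that task, 1)
```

Call one iteration of the inner loop an *attempt*. All callers use the same value $u_r$ of $u$ in stage $r$, and the exit condition gives $u_{r+1}\le u_r/2$. After the last stage, fewer than one task is unmarked.

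Fix a stage with $u>0$, and put $Q=\lceil2h/u\rceil$. When ticket $Qu$ is drawn, each of the $u$ tasks has received $Q$ tickets. At most $h$ attempts are unfinished, so at most $h/Q\le u/2$ tasks have no finished attempt.

By Tree-Publish, the loop condition is false from then on, and each caller draws at most one more ticket. The stage thus has at most $Qu+h\le u+3h$ attempts. Summing over the stages gives $O(s+h\lambda)$ attempts of $O(\tau+\lambda)$ steps each. ∎

## 5.4 Shelves

The store consists of independent *shelves*. Each shelf has a log and a max register `Len`, and sorts its log in blocks as in the logarithmic method [6].

Sorting an item only reserves a position for it. The item counts as inserted once its owner marks such a position. An owner can therefore abandon a slow shelf without its item later appearing twice.

**Blocks.** A *block* is an interval $[a,a+2^k)$ of log positions, where $2^{k+1}$ divides $a$. Its *end* is $a+2^k$. Let $\operatorname{dec}(n)$ be the partition of $[0,n)$ into blocks of decreasing size given by the binary expansion of $n$.

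- **Block-Nest.** If $i<n\le n'$, then the block of $\operatorname{dec}(n)$ containing $i$ lies inside the block of $\operatorname{dec}(n')$ containing $i$.
- **Block-Left.** If a block $Y$ contains $i$ and has end $n$, then every block of $\operatorname{dec}(n)$ other than $Y$ belongs to $\operatorname{dec}(i+1)$.

The first rule holds because $\operatorname{dec}(n)$ consists of the maximal dyadic intervals inside $[0,n)$. For the second, write $Y=[a,a+2^k)$. Both $n$ and $i+1$ agree with $a$ in all bits above bit $k$.

Each block $X$ has the following components:

- a sorted array $S_X$, and an array $pos_X$ that maps log positions to positions in $S_X$;
- two monotone trees over the positions of $S_X$, called $old_X$ and $new_X$, for inherited marks and owners' marks;
- a register $heir_X$, initially null, which can name a larger block;
- a cell $gate_X$ pointing to a pair of a version of $new_X$ and a value of $heir_X$, both initially null.

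**Gates.** A gate is *closed* if its second component is not null. `RefreshGate(X)` reads the gate and returns at once if it is closed. Otherwise, it completes a refresh using the current root of $new_X$ and the current $heir_X$.

The versions in a gate grow, by Refresh-Order and Tree-Grow, and a closed gate never changes. Closing thus archives the final marks of the block.

By Refresh-Twice, after two calls either the gate is closed or an entire successful refresh has occurred during them. In particular, writing $heir_X$ and then making two calls always closes the gate.

**Building.** For a block $X$ of size $2^k$, `Build(X)` runs the following phases in order. Each phase is one shared instance of `DoAll` with $|X|$ tasks.

1. *Copy.* Each task fetches one item from the log and writes it, with its log position, into an array.
2. *Sort.* There are $k$ phases of merge sort, each with its own output array. A task locates one item in the sibling run by binary search and writes it at its merged position. The final array is $S_X$.
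3. *Inherit.* The task for sorted position $j$, whose item has log position $i$, writes $pos_X[i]:=j$. For every block $Y$ with $i\in Y\subsetneq X$, it writes $heir_Y:=X$ and closes $gate_Y$. If one of these closed gates marks $pos_Y[i]$, it raises leaf $j$ of $old_X$ to 1. It consults $pos_Y$ only if the gate's version is nonzero.

A block is *built* once some call of `Build` on it has returned.

**Placing.** The owner of an item runs the following on a shelf.

```
Place(x):
  i := Append(x)
  for X in dec(i+1): Build(X)
  n := i+1
  loop:
    WriteMax(Len, n)
    X := the block of dec(ReadMax(Len)) that contains i
    Raise(new_X, pos_X[i], 1)
    RefreshGate(X);  RefreshGate(X)
    (v, Y) := gate_X
    if v marks pos_X[i]: return success
    Build(Y);  n := the end of Y
```

A caller may *give up* inside `Build`, between two attempts. It never gives up elsewhere. The next lemma holds whenever callers choose to do so.

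**Lemma 7.** The following hold on every shelf.

(a) For each value $n$ of `Len`, all blocks of $\operatorname{dec}(n)$ are built. `Build` is called only on blocks whose positions are available in the log.

(b) A call of `Place` makes $O(\lambda)$ calls of `Build`, and takes $O(\lambda^2)$ steps outside them.

(c) There is an absolute constant $c$ such that, if $m$ calls of `Place` have begun, at most $cm\lambda^4$ steps have been taken inside `Build`.

*Proof.* Suppose the test in `Place` fails. The gate must be closed, since otherwise a successful refresh after `Raise` would have included the mark. So $Y$ is a block strictly containing $X$ on which `Build` has already been called.

Part (a) now follows by induction over the execution. The blocks of $\operatorname{dec}(i+1)$ are available once `Append` returns $i$, and they are built before $i+1$ is written to `Len`. For the later writes, use Block-Left.

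In particular, owners mark only built blocks, so $pos_Y$ is complete whenever an Inherit task consults it. Each task depends only on the log, completed phases and closed gates. A repeated or delayed task therefore writes the same array entries and marks as its first completed run.

By Block-Nest, the next block chosen after a failed test contains $Y$. The chosen block at least doubles each time, so there are at most $\lambda+1$ iterations. With Lemma 5, this gives (b).

A build has $O(\lambda)$ phases with tasks of cost $O(\lambda)$, and one phase with tasks of cost $O(\lambda^2)$. By Lemma 6, $h_X$ calls of `Build(X)` cost $O(|X|\lambda^2+h_X\lambda^3)$ in total. All blocks involved lie in $[0,m)$, so their sizes sum to $O(m\lambda)$. By (b), $\sum_Xh_X=O(m\lambda)$. This gives (c). ∎

## 5.5 Construction of the Full Store

Use shelves $0,\dots,\lfloor\log_2N\rfloor$.

`Collect` reads `Len` on each shelf. For each block $X$ in the corresponding partition, it records two pieces: $S_X$ with the root version of $old_X$, and $S_X$ with the version in $gate_X$. It also sums their sizes. This takes $O(\lambda^2)$ steps. A refresh of `Bottom` proposes the result of a `Collect`.

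`Add(x)` runs `Place(x)` on the shelves in order until one call succeeds. It gives up on a shelf at the first opportunity after spending more than $2c\lambda^4$ steps inside `Build` there. After succeeding, it refreshes `Bottom` twice.

**Lemma 8.** `Add` never runs out of shelves, and takes $O(\lambda^5)$ steps.

*Proof.* Fix a finite execution, and let $m_g$ calls enter shelf $g$. Each call that gives up has spent more than $2c\lambda^4$ steps inside `Build`. By Lemma 7(c), at most $m_g/2$ calls do so. Hence $m_g\le N/2^g$. At most one call enters the last shelf, and so no call gives up there.

By the budget and Lemma 7(b), a call spends $O(\lambda^4)$ steps on each of $O(\lambda)$ shelves. ∎

**Lemma 9.** The store satisfies Store-Grow, Store-Add and Store-Pieces.

*Proof.* Say that $x$ is *placed in $X$* when its mark first appears in $gate_X$. Only the owner of $x$ marks it in $new_X$. Having done so, the owner moves to another block or shelf only after seeing that gate closed without the mark. So every item is placed at most once, over all blocks and shelves.

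*A `Collect` contains only items placed before it ends, each once.* A mark in $gate_X$ belongs to an item placed in $X$. A mark in $old_X$ belongs to an item placed in a block strictly inside $X$ on the same shelf. The blocks collected from one shelf are disjoint. Since an item is placed at most once, it cannot have two marks.

*A `Collect` contains every item placed before it begins.* Suppose $x$ has log position $i$ and was placed in $Y$. Its owner chose $Y$ from an earlier value of `Len`. By Block-Nest, the collected block $X$ containing $i$ satisfies $Y\subseteq X$.

- If $X=Y$, the gate still has the mark.
- Otherwise, $X$ is built by Lemma 7(a), so its Inherit task for $i$ has been completed. That task read the closed gate of $Y$. A closed gate includes every mark that ever appears in that gate, so the task marked $x$ in $old_X$.

By Refresh-Order, the collects installed in `Bottom` do not overlap in time. The two claims therefore give Store-Grow. The second claim and Refresh-Twice give Store-Add.

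Finally, a snapshot has $O(\lambda^2)$ pieces, of total length at most $2\sum_gm_g\le4N$. With the first claim, this gives Store-Pieces. ∎

Lemmas 4, 8 and 9, together with Proposition 3, prove **Theorem 2**. ∎

# 6 Optimality and an Extended Setting

## 6.1 Optimality for Integer Keys

In the *wake-up problem*, each process outputs a bit. If all processes finish, at least one must output 1, and no process may output 1 before every process has taken a step. Every wait-free solution from reads, writes and CAS has an execution in which some process takes $\Omega(\log p)$ steps. This is due to Jayanti [17] for LL/SC, and to Jayanti, Tarjan and Boix-Adserà [18] for CAS.

The usual reduction applies. Start from a priority queue holding $p-1$ items of key 0 and one item of key 1. Each process calls `DeleteMin` and outputs the key it receives. By linearizability, this solves wake-up.

**Corollary 10.** For $2\le U\le p^{O(1)}$, the worst-case step complexity of a wait-free linearizable priority queue from reads, writes and CAS is $\Theta(\log p)$.

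## 6.2 Comparison-Based Dictionaries

A dictionary maintains a set of keys under `Insert(k)`, `Delete(k)` and `Contains(k)`. Each update reports whether it changed the set. The amortized bound for the non-blocking search tree of [11] has a term linear in the contention. Our store avoids such a term.

**Theorem 11.** There is a deterministic wait-free linearizable comparison-based dictionary with $O(\lambda^5)$ steps per update and $O(\lambda^4)$ steps per `Contains`.

*Proof.* Each update adds a record (key, type, unique identifier) to the store of Section 5. Records are ordered lexicographically, with insertions before deletions. Number and archive the successive snapshots $B_0,B_1,\dots$ of `Bottom`, as in Lemma 5.

Linearize the updates in $B_e\setminus B_{e-1}$ at the installation of $B_e$, in record order. Linearize `Contains` at its read of `Bottom`. A key $k$ is present exactly when the latest update on $k$ is an insertion. So each operation needs only the type of the preceding update on its key.

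To find the latest update on $k$ in $B_e$, count the records of key $k$ by rank queries. If there are none, $k$ is absent. Otherwise, use binary search to find the least $e'$ for which $B_{e'}$ has the same count. The latest update is a deletion exactly when $B_{e'}$ has more deletions of $k$ than $B_{e'-1}$. This answers `Contains`.

An update first finds, by binary search, the least $e$ for which $B_e$ contains its record. By differences of ranks, it counts the smaller records of key $k$ in $B_e\setminus B_{e-1}$, separately for each type. If there are any, the preceding update is a deletion exactly when one of them is. If there are none, it applies the previous paragraph to $B_{e-1}$.

Each operation makes $O(\lambda)$ rank queries and at most one call of `Add`. ∎

# 7 Conclusion

## 7.1 Summary

Exact priority queues have wait-free implementations from single-word CAS with polylogarithmic worst-case step complexity. For polynomially bounded integer keys, the complexity is $\Theta(\log p)$. For arbitrary ordered keys, it is polylogarithmic in the numbers of processes and operations.

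## 7.2 Related Work

Propagation by double refresh goes back to Afek, Dauber and Touitou [1], and its combination with immutable versions is from Fatourou and Ruppert [13]. Chandra, Jayanti and Tan [7] gave a polylogarithmic construction for objects whose operations combine into single operations. Implicit batches, from which each operation later recovers its response, are central to [4, 22]. Selecting from the difference of two persistent trees is sequential folklore, and cooperative wait-free sorting appears in [23]. Relaxed priority queues such as the SprayList [3] reduce conflicts by returning an item that need not be least.

Our view of removal as a growing top, validated by CAS and supported by an archive, resembles Choi's analysis [9] of the deque of Chase and Lev [8]. We add two ingredients. The first is a representation of the removed set that absorbs any number of minimum deletions by reusing part of the inserted set. The second is the separation of sorting from marking. It makes insertions safe to abandon, so that a sequence of shelves turns an amortized bound into a worst-case bound.

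## 7.3 Future Work

Our constructions do not reclaim memory. They use large, sparsely accessed arrays, and the number of words touched can grow with the total number of steps. It remains open to keep the same worst-case bounds with space that depends only on $p$ and the current size of the queue.

We do not claim that the exponents in Theorem 2 are optimal, and it would be preferable to replace $N$ by the current size. We also do not support removing a named item from the priority queue, or decreasing its key. Finally, step complexity does not charge for simultaneous accesses to one word. Bounds that include such delays, as studied in [5], are a separate question.
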